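\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,microtype}
\usepackage[letterpaper,margin=1.05in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\pL}{\pi_p^{\mathrm L}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\numberwithin{equation}{section}
\title{Sharp Grothendieck constants for Lipschitz maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
For all Banach spaces $X,Y$ and $1\le p<\infty$, we prove that the
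largest Lipschitz $p$-summing norm of a contraction from $X$ to $Y$ is,
up to an absolute factor, the smaller of the $p$-summing norms of the
two identity operators. For Hilbert-valued maps on an arbitrary
$n$-dimensional normed space and $p=2$, it lies between $\sqrt n-6$ and
$\sqrt n$. The corresponding minimum formula holds for factorization
through subsets of superreflexive spaces. In particular, the nonlinear
Grothendieck constant of the pair $(\ell_\infty^n,\ell_1^n)$ lies between
$\sqrt{n-3}$ and $\sqrt n$. We also show that the absolutely $p$-summing
norm of an operator of infinite rank is recovered exactly by
postcomposition with Hilbert-valued contractions. These results follow
from one linearization theorem.
\end{abstract}
\maketitle

\section{Introduction}

Grothendieck's theorem \cite{Groth,LPe} has three familiar consequences.
Linear contractions from $\ell_1^n$ to $\ell_2^n$ are $1$-summing, those
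from $\ell_\infty^n$ to $\ell_2^n$ are $2$-summing, and those from
$\ell_\infty^n$ to $\ell_1^n$ factor through a Hilbert space, always with
constants independent of $n$. In each case the identities of the domain
and of the target have constants of order $\sqrt n$. The dimension-free
bound is a property of the pair of spaces.

Farmer and Johnson \cite{FJ} introduced Lipschitz $p$-summing maps and
asked, in their Problem~4, whether the first two statements remain true
without linearity. They proved a positive result for trees, and Chen and
Zheng \cite{CZ} proved one under a hypothesis on the adjoint. Lipschitz
factorization was studied by Johnson, Maurey, and Schechtman \cite{JMS}
and by Ch\'avez-Dom\'inguez \cite{CD}.

Pellegrino and Teixeira \cite{PT} recently answered Problem~4 in the
negative. They found the best constants when the domain is $\ell_1$ or
an infinite-dimensional $C(K)$ space. In terms of the dimension of the
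domain, their lower bound is $c\sqrt{\log n}$. It is proved on the
Hamming cube \cite[Theorem~8.2]{PT} and passes to $\ell_1^n$ by
interpolation. This left open the possibility of a nonlinear
Grothendieck theorem with logarithmic loss, for the classical pairs of
spaces or for others.

We show that no pair of spaces gains more than an absolute factor over
the bounds supplied by its two identity operators. For the three
classical pairs we find the constants asymptotically.

All spaces are real and nonzero. A \emph{contraction} is a map with
Lipschitz constant at most one. Throughout, $1\le p<\infty$. For a random
vector $a$ with finitely many values in a Banach space $W$, put
\[
 s_p(a)=(\E\|a\|^p)^{1/p},\qquad
 w_p(a)=\sup_{\lambda\in W^*,\ \|\lambda\|\le1}(\E|\lambda(a)|^p)^{1/p}.
\]
The absolutely $p$-summing norm $\pi_p(U)$ of a linear operator $U$ on
$W$ is the least $C\in[0,\infty]$ such that $s_p(Ua)\le Cw_p(a)$ for all
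such $a$. The Lipschitz $p$-summing norm $\pL(T)$ of a Banach-valued map
$T$ on $W$ is the least $C$ such that
\begin{equation}\label{eq:def}
 s_p(Tx-Tx')\le C\sup_{\substack{g:W\to\R\\ \Lip(g)\le1}}
       \bigl(\E|g(x)-g(x')|^p\bigr)^{1/p}
\end{equation}
for all finitely valued random pairs $(x,x')$. We write
$\pi_p(X)=\pi_p(\Id_X)$. By the Dvoretzky--Rogers theorem this is finite
exactly when $X$ is finite dimensional, and then
$\pi_2(X)=\sqrt{\dim X}$; see \cite{DJT}. Define
\[
 K_p(X,Y)=\sup\{\pL(F): F:X\to Y,\ \Lip(F)\le1\}.
\]

\begin{theorem}\label{thm:main}
For all Banach spaces $X$ and $Y$,
\begin{equation}\label{eq:min}
 \tfrac18\min\{\pi_p(X),\pi_p(Y)\}\le K_p(X,Y)
 \le\min\{\pi_p(X),\pi_p(Y)\}.
\end{equation}
If $\pi_p(X)>6$, then, with $1/\infty=0$,
\begin{equation}\label{eq:harmonic}
 \frac1{K_p(X,Y)}\le\frac1{\pi_p(X)-6}+\frac1{\pi_p(Y)}.
\end{equation}
If $X_0$ is the range of a norm-one projection on $X$ whose kernel has
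dimension at least three, then
\begin{equation}\label{eq:complemented}
 K_p(X,Y)\ge\min\{\pi_p(X_0),\pi_p(Y)\}.
\end{equation}
\end{theorem}

Thus every $n$-dimensional normed space $X$ satisfies
\[
 \sqrt n-6\le K_2(X,\ell_2)\le\sqrt n.
\]
Both $\pi_1(\ell_1^n)$ and $\pi_1(\ell_2^n)$ are asymptotic to
$\sqrt{\pi n/2}$ \cite{Gordon}. For the two pairs in Problem~4,
\eqref{eq:complemented} therefore gives
\[
 K_1(\ell_1^n,\ell_2^n)\sim\sqrt{\frac{\pi n}2},\qquad
 \sqrt{n-3}\le K_2(\ell_\infty^n,\ell_2^n)\le\sqrt n\quad(n\ge4).
\]

For a Banach space $B$ and a map $F:X\to Y$, let $\gamma_B(F)$ be the
infimum of $\Lip(G)$ over the maps $G:X\to B$ satisfying
$\|Fx-Fx'\|\le\|Gx-Gx'\|$ for all $x,x'$. This is the constant of
factorization of $F$ through a subset of $B$. Let $\Gamma_B(X,Y)$ be its
supremum over all contractions $F$. Write $c_B(X)$ for the infimum of
the distortions of linear embeddings of $X$ into $B$.

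\begin{theorem}\label{thm:factor}
Let $X,Y$ be finite dimensional, and let $B$ be an infinite-dimensional
superreflexive space. Then
\[
 \tfrac1{105}\min\{c_B(X),c_B(Y)\}\le\Gamma_B(X,Y)
 \le\min\{c_B(X),c_B(Y)\}.
\]
If $B=\ell_2$ and $X_0$ is as in Theorem~\ref{thm:main}, then
$\Gamma_B(X,Y)\ge\min\{c_B(X_0),c_B(Y)\}$. In particular,
\[
 \sqrt{n-3}\le\Gamma_{\ell_2}(\ell_\infty^n,\ell_1^n)\le\sqrt n
 \qquad(n\ge4).
\]
\end{theorem}

The formula \eqref{eq:min} extends to a Lipschitz map placed between two
linear operators.

\begin{theorem}\label{thm:operators}
Let $U:W\to X$ and $V:Y\to Z$ be nonzero bounded linear operators, and put
\[
 M_p(U,V)=\sup\{s_p(Vy): s_p(y)\le\pi_p(U),\ w_p(y)\le\|U\|\}.
\]
Then
\[
 \tfrac1{26}M_p(U,V)\le
 \sup_{\substack{F:X\to Y\\ \Lip(F)\le1}}\pL(V\circ F\circ U)
 \le M_p(U,V).
\]
In particular, the supremum is finite if and only if $U$ or $V$ is
absolutely $p$-summing.
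\end{theorem}

In infinite dimensions the same argument gives exact testing formulas.

\begin{theorem}\label{thm:testing}
Let $U:W\to X$ be a bounded linear operator, and let $Y$ be any
infinite-dimensional Banach space. Then
\begin{equation}\label{eq:post}
 \pi_p(U)-6\|U\|\le
 \sup_{\substack{F:X\to Y\\ \Lip(F)\le1}}\pL(F\circ U)\le\pi_p(U),
\end{equation}
and the second inequality is an equality if $U$ has infinite rank.
For every $U$,
\begin{equation}\label{eq:pre}
 \sup_{\substack{F:Y\to W\\ \Lip(F)\le1}}\pL(U\circ F)=\pi_p(U).
\end{equation}
\end{theorem}

Formula \eqref{eq:pre} was proved for $Y=C(K)$ and $Y=\ell_1$ in
\cite[Theorems~1.2 and~1.4]{PT}. All four theorems are deduced from the
next one, in which direct sums carry the sum norm.

\begin{theorem}\label{thm:linear}
Let $W,Y$ be finite-dimensional normed spaces, $X$ a Banach space, and
$U:W\to X$ a linear operator. Let $E\subset W$ be a three-dimensional
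subspace on which $U$ is injective, with $UE\ne UW$. Put
\[
 |a|=\dist(Ua,UE),\qquad \cC=\{(a,y)\in W\oplus Y:\|y\|\le|a|\}.
\]
There is a contraction $F:X\to Y$ with the following property. For every
superreflexive space $B$, every Lipschitz map $G:W\to B$, and every
$\varepsilon>0$, there is a linear map $\Lambda:W\oplus Y\to B$ such that
\begin{equation}\label{eq:linear}
 \dist\bigl((a,y,\Lambda(a,y)),\cR\bigr)\le\varepsilon\|a\|
 \qquad((a,y)\in\cC),
\end{equation}
where
\[
 \cR=\{r^{-1}(x-x',\,FUx-FUx',\,Gx-Gx'): x,x'\in W,\ r>0\}.
\]
\end{theorem}

At a point of differentiability of $FU$, the increment $y$ is a linear
function of the increment $a$, and the linear Grothendieck theorem
applies. In \eqref{eq:linear} the two increments vary independently over
the whole cone $\cC$, while $G$ still behaves like a linear function of
the pair. Any domination of $FU$ by $G$ consequently splits into a linear
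estimate on $W$ and a linear estimate on $Y$.

The proof uses an almost maximal derivative, a method familiar from the
work of Preiss \cite{Preiss} and from affine approximation \cite{BJLPS}.
The use of displaced sheets over periodic strips, with partial
derivatives maximized one after another, is adapted from the
counterexample \cite{OAI} to the Lang--Plaut problem \cite{LP}. What we
add is that sheets with the same displacement carry different values of
a globally defined contraction. Three directions suffice to route these
sheets so that exactly the prescribed pairs meet. No Euclidean section
of the domain is needed. The construction does use arbitrarily small
scales, and it does not determine the constant of the discrete cube
considered in \cite{PT}.

\section{A periodic map with prescribed meetings}\label{sec:periodic}

Until the end of Section~\ref{sec:linear} we work in the setting of
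Theorem~\ref{thm:linear}. Choose a basis to identify $E$ with $\R^3$.
Let $Q:X\to X/UE$ be the quotient map, so that $|a|=\|QUa\|$. By the
Hahn--Banach theorem there is a bounded linear map $P:X\to E$ with
$PUt=t$ for $t\in E$. Since $\Id_X-UP$ vanishes on $UE$,
\begin{equation}\label{eq:PQ}
 \|x-UPx\|\le(1+\|UP\|)\|Qx\|\qquad(x\in X).
\end{equation}

Fix a finite set $S=\{(a_v,y_v):1\le v\le q\}\subset W\oplus Y$. Call an
ordered pair $(v,w)$ an \emph{edge} if
\[
 \|y_v-y_w\|<|a_v-a_w|.
\]
Put $N=q^2$ and give the edges distinct numbers
$\alpha\in\{1,\ldots,N\}$. In the grid $\{1,\ldots,N\}^3$, let the index
$v$ \emph{own} the coordinate lines
\begin{equation}\label{eq:lines}
 (*,v,v),\qquad\text{and}\qquad
 (\alpha,*,v),\ (\alpha,w,*)\quad\text{for each edge }\alpha=(v,w).
\end{equation}
The star marks the free coordinate. There are at most $3N$ lines in all.
Extend the pattern $N$-periodically to $\Z^3$, and let $O(c)$ be the set
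of indices owning a line through $c\in\Z^3$.

Each $O(c)$ is empty, a singleton, or the set of endpoints of an edge.
Indeed, take $c\in\{1,\ldots,N\}^3$. At most one line of the first kind
passes through $c$. Lines of the other two kinds through $c$ come from
the edge $\alpha=(v,w)$ numbered $c_1$, and belong to $v$. If there is a
second owner $v'\ne v$, then $c_2=c_3=v'$. In that case $c$ is not on
$(\alpha,*,v)$, so it is on $(\alpha,w,*)$, and $v'=w$.

We regard $\sigma=(\sigma_1,\sigma_2,\sigma_3)\in\N^3$ as a diagonal
matrix. If $v$ owns the line of $\Z^3$ through $c$ in direction $k$, we
call
\[
 T=\{t\in E:|t_j/\sigma_j-c_j|\le1/8\text{ for }j\ne k\}
\]
a \emph{tube of $v$} in direction $k$.

\begin{lemma}\label{lem:periodic}
There are $a_*\in W$ and $\sigma_0,\eta>0$ with the following property.
Put $b_v=a_v+a_*$. If $\min_k\sigma_k\ge\sigma_0$, there is a bounded map
$f:X\to Y$ such that
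\begin{enumerate}
\item[(i)] $\Lip(f)<1$;
\item[(ii)] $f(x)=0$ unless $\eta\le\|Qx\|\le1/\eta$;
\item[(iii)] $f=y_v$ near $U(t+b_v)$ whenever $t$ lies in a tube of $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $z_v=QUa_v$ and $H=\max_v\|y_v\|$. Choose $0<\kappa<1$ such that
$\|y_v-y_w\|<\kappa\|z_v-z_w\|$ for every edge. For each of the finitely
many sets $O=O(c)$ there is a $\kappa$-Lipschitz map $g_O:X/UE\to Y$,
bounded by $H$, which equals $y_v$ near $z_v$ for every $v\in O$. If $O$
has at most one element, take a constant map. For $O=\{v,w\}$ take
\[
 g_O(z)=y_v+\beta(\|z-z_v\|)(y_w-y_v),
\]
where $\beta:\R\to[0,1]$ is zero near $0$, is one near $\|z_v-z_w\|$, and
satisfies $\Lip(\beta)\|y_v-y_w\|\le\kappa$.

Multiply $g_O$ by a $[0,1]$-valued cutoff of bounded support which equals
one near all the $z_v$ and has a sufficiently small Lipschitz constant.
The product $h_O$ has Lipschitz constant at most $(1+\kappa)/2$. Since
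$QU\ne0$, we can choose $a_*$ and $\eta$ so that each map
$z\mapsto h_O(z-QUa_*)$ is supported in $\{\eta\le\|z\|\le1/\eta\}$.

Let $\theta:\R\to[0,1]$ equal one on $[-1/4,1/4]$, vanish outside
$(-3/4,3/4)$, and be affine on the two intervals in between. The integer
translates of $\Theta(t)=\theta(t_1)\theta(t_2)\theta(t_3)$ sum to one, and
$\sum_{c}|\Theta(t-c)-\Theta(t'-c)|\le4\|t-t'\|_1$. Define
\[
 f(x)=\sum_{c\in\Z^3}\Theta(\sigma^{-1}Px-c)\,h_{O(c)}(Qx-QUa_*).
\]
This map is bounded by $H$ and satisfies (ii). Moreover,
\[
 \|f(x)-f(x')\|\le\frac{1+\kappa}2\|x-x'\|+4H\|\sigma^{-1}P(x-x')\|_1,
\]
which gives (i) when $\sigma_0$ is large.

Increase $\sigma_0$ so that all coordinates of all the vectors $PUb_v$
have modulus less than $\sigma_0/8$. Let $t$ lie in the tube of $v$
around the line through $c$ in direction $k$, and put $x=U(t+b_v)$. Then
$|(\sigma^{-1}Px)_j-c_j|<1/4$ for $j\ne k$. Near $x$, only points of this
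line contribute to the sum, and each of them has $v$ among its owners.
Since $Qx-QUa_*=z_v$, assertion (iii) follows.
\end{proof}

For each $S$ we fix the numberings, the vectors $b_v$, and the constants
$\sigma_0,\eta$. A triple $\sigma$ with $\min_k\sigma_k\ge\sigma_0$ is
\emph{admissible} for $S$.

\section{Sheets and the contraction}\label{sec:sheets}

A \emph{box} is a product of three nondegenerate compact intervals in
$E$. A \emph{sheet} is a set $o+I\subset W$, where $o\in W$ and $I$ is a
box. Fix a countable dense set $D\subset W\oplus Y$ containing zero.

\begin{lemma}\label{lem:sheets}
There are a contraction $F:X\to Y$ and a nonempty countable family
$\mathcal S$ of sheets with the following property. Let
$o+I\in\mathcal S$, let $S\subset D$ be finite and nonempty, and let
$\sigma$ be admissible for $S$. Then $FU$ has a constant value $y_0$ on
$o+I$, and there are arbitrarily small $r>0$ such that
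\begin{equation}\label{eq:children}
 o+rb_v+(I\cap rT)\in\mathcal S,\qquad
 FU=y_0+ry_v\ \text{ on this sheet},
\end{equation}
for every $v$ and every tube $T$ of $v$ for which $I\cap rT$ is a box.
\end{lemma}

\begin{proof}
We construct contractions $F_n$ and increasing finite families
$\mathcal S_n$ such that $F_n$ is constant on a neighborhood of $U\Sigma$
for each $\Sigma\in\mathcal S_n$. Start with $F_0=0$ and the single sheet
$[0,1]^3$, and number the sheets in the order of their creation. Fix a
sequence in which each of the countably many triples $(i,S,\sigma)$
occurs infinitely often. At step $n$ consider the $n$th triple. If the
$i$th sheet does not yet exist, change nothing.

Otherwise let that sheet be $o+I$. The map $F_{n-1}$ has a constant value
$y_0$ on an open set $A$ containing the compact set $U(o+I)$. Take $f$
from Lemma~\ref{lem:periodic}. Choose a Lipschitz function
$\chi:E\to[0,1]$, equal to one near $I$, with compact support $I'$ such
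that $U(o+I')\subset A$. For $r>0$ put
\[
 f_r(x)=r\,\chi\bigl(P(x-Uo)\bigr)\,f\bigl((x-Uo)/r\bigr).
\]
Its support is contained in the closed set
\begin{equation}\label{eq:support}
 \{x:P(x-Uo)\in I',\ r\eta\le\|Q(x-Uo)\|\le r/\eta\}.
\end{equation}
The following assertions hold for all sufficiently small $r$.
\begin{itemize}
\item We have $\|f_r\|_\infty\le2^{-n}$ and
$\Lip(f_r)\le\Lip(f)+r\Lip(\chi\circ P)\|f\|_\infty\le1$.
\item The set \eqref{eq:support} is contained in $A$, by \eqref{eq:PQ}.
\item The set \eqref{eq:support} misses $U\Sigma$ for every
$\Sigma\in\mathcal S_{n-1}$. Indeed, $\|Q(x-Uo)\|$ is constant on each of
these finitely many sets, and the constant is either zero or larger than
$r/\eta$.
\item For $t\in I$ and every $v$, the point $U(o+rb_v+t)$ belongs to $A$,
and $\chi=1$ near $t+rPUb_v$.
\end{itemize}
Choose such an $r\le2^{-n}$, and set $F_n=F_{n-1}+f_r$. This map equals
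$y_0+f_r$ on $A$ and equals $F_{n-1}$ off the set \eqref{eq:support}.
These two open sets cover $X$. Hence $F_n$ is locally a contraction, and
subdivision of segments shows that it is a contraction.

Obtain $\mathcal S_n$ by adjoining the finitely many sheets in
\eqref{eq:children}. By the last assertion and
Lemma~\ref{lem:periodic}(iii), $F_n=y_0+ry_v$ near the image of such a
sheet. By the third assertion, $F_n=F_{n-1}$ near the images of the old
sheets. This completes the induction.

The maps $F_n$ converge uniformly to a contraction $F$, and the value on
the image of a sheet never changes after its creation. Take
$\mathcal S=\bigcup_n\mathcal S_n$.
\end{proof}

\section{Extremal derivatives}\label{sec:extremal}

We shall prove Theorem~\ref{thm:linear} for this contraction $F$. Fix a
superreflexive space $B$ and a Lipschitz map $G:W\to B$. The conclusion
is unaffected by an equivalent renorming, so by Enflo's theorem
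\cite{Enflo} we may assume that $B$ is uniformly convex. We use the
vector-valued Rademacher theorem: a Lipschitz map from a
finite-dimensional space into a reflexive space is Fr\'echet
differentiable almost everywhere, and on every segment it is the integral
of its derivative along that segment \cite[Chapters~5 and~6]{BL}.

Let $\cD\subset B^3$ consist of the triples of partial derivatives of the
maps $t\mapsto G(o+t)$ at interior points of $I$ where they are
differentiable, as $o+I$ ranges over $\mathcal S$. This set is nonempty
and bounded. Let $(m_1,m_2,m_3)$ be the lexicographically largest point
of the compact set
\[
 \mathcal N=\overline{\{(\|d_1\|,\|d_2\|,\|d_3\|):d\in\cD\}}\subset\R^3.
\]
Call $d\in\cD$ \emph{$\delta$-extremal} if
$\bigl|\|d_j\|-m_j\bigr|\le\delta$ for $j=1,2,3$. Such triples exist for
every $\delta>0$.

\begin{lemma}\label{lem:rigid}
For every $\tau>0$ there is $\delta=\delta(\tau)>0$ with the following
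property. Let $d$ be $\delta$-extremal, let $1\le k\le3$, and let $\xi$
be a Bochner measurable random element of $\cD$ such that
$\|\E\xi_j-d_j\|\le\delta$ for all $j\le k$. Then
$\E\|\xi_k-d_k\|\le\tau$.
\end{lemma}

\begin{proof}
Fix $k$, and take $d^n,\xi^n$ satisfying the hypotheses with
$\delta_n\to0$. It suffices to prove $\E\|\xi^n_j-d^n_j\|\to0$ for
$j\le k$, which we do by induction on $j$. All variables are uniformly
bounded, so convergence in probability and in mean are equivalent.

By the inductive hypothesis, $\|\xi_i^n\|\to m_i$ in probability for
$i<j$. For $\gamma>0$, the compact set
$\{z\in\mathcal N:z_j\ge m_j+\gamma\}$ contains no point with $z_i=m_i$
for all $i<j$. Therefore
\begin{equation}\label{eq:overshoot}
 \E(\|\xi^n_j\|-m_j)_+\longrightarrow0.
\end{equation}
This finishes the step if $m_j=0$. Otherwise choose norm-one functionals
$\varphi_n$ with $\varphi_n(d^n_j)=\|d^n_j\|$. Then
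$\E\varphi_n(\xi^n_j)\to m_j$. Together with \eqref{eq:overshoot}, this
shows that both $\varphi_n(\xi_j^n)$ and $\|\xi_j^n\|$ tend to $m_j$ in
probability. Hence $\|\xi_j^n+d_j^n\|\to2m_j$ in probability, and uniform
convexity gives $\|\xi_j^n-d_j^n\|\to0$ in probability.
\end{proof}

Control in direction $k$ requires nothing of the directions $j>k$. This
allows the widths of the tubes to be chosen in succession.

\begin{proposition}\label{prop:potential}
Let $S=\{(a_v,y_v):1\le v\le q\}\subset D$ and $\varepsilon>0$. There are
$\phi_1,\ldots,\phi_q\in B$ such that
\[
 \dist\bigl((a_v-a_w,\,y_v-y_w,\,\phi_v-\phi_w),\cR\bigr)\le\varepsilon
 \qquad\text{for every edge }(v,w).
\]
\end{proposition}

\begin{proof}
Put $R=1+\Lip(G)\max_v\|b_v\|$, which does not depend on $\sigma$. Once
$\sigma_k$ is chosen, write $\tau_k=\varepsilon/(3N^2\sigma_k)$. Choose
integers $\sigma_3,\sigma_2,\sigma_1\ge\sigma_0$, in this order, so that
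\begin{equation}\label{eq:widths}
 8R/\sigma_j\le\delta(\tau_k)\qquad(1\le j<k\le3).
\end{equation}
Set $\delta=\min_k\delta(\tau_k)$, and choose an integer $L\ge2R/\delta$.
Take a $\delta$-extremal triple $d$. It is the derivative of
$t\mapsto G(o+t)$ at an interior point $t^0$ of $I$, for some
$o+I\in\mathcal S$. We write $d\cdot t=\sum_jt_jd_j$.

For $r>0$ choose a point $t^*\in N\sigma\Z^3$ nearest to $t^0/r$, and put
\[
 \Omega=t^*+\sigma\,[1/2,\,LN+1/2]^3.
\]
Every point of $r\Omega$ is within $O(r)$ of $t^0$. We may thus choose
$r$ as in Lemma~\ref{lem:sheets} so small that $r\Omega\subset I$ and
\[
 \|G(o+rt)-G(o+t^0)-d\cdot(rt-t^0)\|\le r\qquad(t\in\Omega).
\]
The maps
\[
 \psi_v(t)=r^{-1}\bigl[G(o+rb_v+rt)-G(o+t^0)-d\cdot(rt-t^0)\bigr]
\]
then satisfy $\|\psi_v\|\le R$ on $\Omega$.

Let $T$ be a tube of $v$ in direction $k$ which meets $\Omega$. The box
$T\cap\Omega$ has side $LN\sigma_k$ in direction $k$ and side
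$\sigma_j/4$ in each other direction $j$. For $t$ uniform in this box,
\eqref{eq:children} shows that
$\xi=(d_j+\partial_j\psi_v(t))_{j\le3}$ belongs to $\cD$ almost surely.
Integration along coordinate segments bounds $\|\E\xi_j-d_j\|$ by $2R$
divided by the $j$th side. By \eqref{eq:widths} and the choice of $L$,
this is at most $\delta(\tau_k)$ for $j\le k$. Lemma~\ref{lem:rigid}
yields
\begin{equation}\label{eq:tube}
 \frac1{\operatorname{vol}(T\cap\Omega)}
 \int_{T\cap\Omega}\|\partial_k\psi_v(t)\|\,dt\le\tau_k.
\end{equation}

Choose $\nu\in\{0,\ldots,L-1\}^3$ and $\zeta\in[-1/8,1/8]^3$
independently and uniformly, and set
\[
 t(c)=t^*+\sigma(N\nu+c+\zeta),\qquad c\in\{1,\ldots,N\}^3.
\]
Consider a line in \eqref{eq:lines}, with owner $v$ and direction $k$.
As $c$ runs along it, $t(c)$ lies on the segment in direction $k$ whose
$k$th coordinate ranges over $t_k^*+\sigma_k[N\nu_k+1/2,N\nu_k+N+1/2]$.
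Conditionally on $(\nu_j)_{j\ne k}$, a uniform point of this random
segment is uniform in one of the boxes $T\cap\Omega$. By
\eqref{eq:tube}, the oscillation of $c\mapsto\psi_v(t(c))$ along the line
has expectation at most $N\sigma_k\tau_k=\varepsilon/(3N)$. Fix $\nu$ and
$\zeta$ for which the sum of these oscillations, over all the lines in
\eqref{eq:lines}, is at most $\varepsilon$.

Define $\phi_v=\psi_v(t(1,v,v))$. For an edge $\alpha=(v,w)$, the path
\[
 (1,v,v),\quad(\alpha,v,v),\quad(\alpha,w,v),\quad(\alpha,w,w)
\]
follows three lines owned by $v$. A fourth line, owned by $w$, joins
$(1,w,w)$ to $(\alpha,w,w)$. With $t=t(\alpha,w,w)$ we obtain
\[
 \|\phi_v-\phi_w-(\psi_v(t)-\psi_w(t))\|\le\varepsilon.
\]
The point $t$ lies in a tube of $v$ and in a tube of $w$. For
$x=o+rb_v+rt$ and $x'=o+rb_w+rt$, formula \eqref{eq:children} gives
\[
 r^{-1}(x-x',\,FUx-FUx',\,Gx-Gx')
 =(a_v-a_w,\,y_v-y_w,\,\psi_v(t)-\psi_w(t)).
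\]
The left-hand side belongs to $\cR$, which proves the proposition.
\end{proof}

\section{Linearization on the cone}\label{sec:linear}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
The set $\cC_0=\{(a,y):\|y\|<|a|\}$ is a nonempty open cone with closure
$\cC$. Let $S_n$ be increasing finite sets containing zero, with union
$D$. The function $\rho=\dist(\cdot,\cR)$ is positively homogeneous and
$1$-Lipschitz. Proposition~\ref{prop:potential} gives maps
$\phi_n:S_n\to B$ with
\begin{equation}\label{eq:phin}
 \rho\bigl(\omega-\omega',\phi_n(\omega)-\phi_n(\omega')\bigr)\le1/n
 \qquad(\omega,\omega'\in S_n,\ \omega-\omega'\in\cC_0).
\end{equation}
Subtract a constant to have $\phi_n(0)=0$, and put $\phi_n=0$ on
$D\setminus S_n$.

Every $(a,y,u)\in\cR$ satisfies $\|u\|\le\Lip(G)\|a\|$. Hence
\begin{equation}\label{eq:conelip}
 \limsup_n\|\phi_n(\omega)-\phi_n(\omega')\|\le\Lip(G)\|\omega-\omega'\|
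\end{equation}
for $\omega,\omega'\in D$ with $\omega-\omega'\in\cC_0$. Fix $\omega_*$
whose closed unit neighborhood lies in $\cC_0$. For arbitrary distinct
$\omega,\omega'\in D$, the point $\omega+\|\omega-\omega'\|\omega_*$
differs from each of them by an element of $\cC_0$. So do all nearby
points of $D$. It follows that \eqref{eq:conelip} holds for all pairs in
$D$ with an additional factor $2\|\omega_*\|+1$.

Let $B_\cU$ be the ultrapower of $B$ along a free ultrafilter $\cU$ on
$\N$. The map $\Phi(\omega)=(\phi_n(\omega))_\cU$ is well defined and
Lipschitz on $D$, and it extends to $W\oplus Y$ by continuity. Put
$\rho_\cU(\omega,(u_n)_\cU)=\lim_\cU\rho(\omega,u_n)$. This function is
again positively homogeneous and $1$-Lipschitz. By \eqref{eq:phin} and
continuity,
\begin{equation}\label{eq:Phi}
 \rho_\cU\bigl(\omega,\Phi(\omega'+\omega)-\Phi(\omega')\bigr)=0
 \qquad(\omega\in\cC,\ \omega'\in W\oplus Y).
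\end{equation}

The space $B_\cU$ is uniformly convex, so $\Phi$ has a derivative
$\Lambda_\infty$ at some point $\omega'$. Replace $\omega$ by $h\omega$ in
\eqref{eq:Phi}, divide by $h$, and let $h\downarrow0$. This gives
$\rho_\cU(\omega,\Lambda_\infty\omega)=0$ on $\cC$. By choosing
representatives for the images of a basis, we obtain a bounded sequence
of linear maps $\Lambda_n:W\oplus Y\to B$ with
$\Lambda_\infty\omega=(\Lambda_n\omega)_\cU$. The functions
$\omega\mapsto\rho(\omega,\Lambda_n\omega)$ are equicontinuous and tend to
zero along $\cU$ at each point of $\cC$. The convergence is therefore
uniform on the compact set $\{(a,y)\in\cC:\|a\|=1\}$. By homogeneity,
some $\Lambda_n$ satisfies \eqref{eq:linear}.
\end{proof}

\section{Lower bounds for summing norms}\label{sec:summing}

We use the domination theorem of Farmer and Johnson
\cite[Theorem~1]{FJ}. If a map $T$ on $W$ satisfies
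$\pL(T)\le K<\infty$, then there is a Borel probability $\mathbb P$ on the
space of real contractions on $W$ vanishing at zero, with the topology of
pointwise convergence, such that
\[
 \|Tx-Tx'\|^p\le K^p\int|g(x)-g(x')|^p\,d\mathbb P(g)\qquad(x,x'\in W).
\]
We also note that, for a nonzero bounded linear operator $T$,
\begin{equation}\label{eq:normalized}
 1/\pi_p(T)=\inf\{w_p(a):\|Ta\|=1\text{ almost surely}\}.
\end{equation}
Indeed, given $a$ with $s_p(Ta)>0$, change the probability by the density
$\|Ta\|^p/\E\|Ta\|^p$ and replace $a$ by $a/\|Ta\|$. The new weak norm is
at most $w_p(a)/s_p(Ta)$.

\begin{proposition}\label{prop:split}
Let $F$ be as in Theorem~\ref{thm:linear}, let $V:Y\to Z$ be linear, and
suppose that $\pL(VFU)\le K<\infty$. There is a random pair
$(\lambda,\mu)\in W^*\times Y^*$ such that, almost surely,
\begin{equation}\label{eq:ball}
 |\lambda(a)|+\|\mu\|\,|a|\le\|a\|\qquad(a\in W),
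\end{equation}
and such that, for all finitely valued random vectors $a,y$ with $|a|=1$,
\begin{equation}\label{eq:split}
 s_p(Vy)\le K\operatorname*{ess\,sup}_{(\lambda,\mu)}
 \bigl[(\E_a|\lambda(a)|^p)^{1/p}s_p(y)+\|\mu\|\,w_p(y)\bigr].
\end{equation}
Consequently,
\begin{equation}\label{eq:key}
 s_p(Vy)\le K\left(\frac{s_p(y)}{\pi_p(QU)}+\frac{w_p(y)}{\|QU\|}\right).
\end{equation}
\end{proposition}

\begin{proof}
Take a dominating probability $\mathbb P$ for $VFU$, and define a
contraction $G:W\to L_2(\mathbb P)$ by $(Gx)(g)=g(x)$. Every
$(a,y,u)\in\cR$ satisfies
\begin{equation}\label{eq:secants}
 \|u\|_{L_\infty}\le\|a\|,\qquad\|Vy\|\le K\|u\|_{L_p}.
\end{equation}
Let $\Lambda_n$ be given by Theorem~\ref{thm:linear} with
$\varepsilon=1/n$. These maps are uniformly bounded, because $\cC$ spans
$W\oplus Y$. We may regard them as random elements of the
finite-dimensional space $W^*\times Y^*$ with bounded second moments.
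A subsequence converges in law to a random pair $(\lambda,\mu)$.

For $(a,y)\in\cC$ choose $(a_n,y_n,u_n)\in\cR$ with $a_n\to a$,
$y_n\to y$, and $\|u_n-\Lambda_n(a,y)\|_{L_2}\to0$. The variables $u_n$
are uniformly bounded and converge in law, along the subsequence, to
$\lambda(a)+\mu(y)$. Thus \eqref{eq:secants} gives
\begin{equation}\label{eq:limit}
 |\lambda(a)+\mu(y)|\le\|a\|\ \text{ a.s.},\qquad
 \|Vy\|^p\le K^p\,\E|\lambda(a)+\mu(y)|^p.
\end{equation}
By separability the first inequality holds almost surely on all of $\cC$.
Maximizing over $y$ proves \eqref{eq:ball}.

Now take $a$, $y$, and $(\lambda,\mu)$ independent, with $|a|=1$. Apply
the second inequality in \eqref{eq:limit} to $(\|y\|a,y)\in\cC$ and
average. Minkowski's inequality, for each fixed $(\lambda,\mu)$, gives
\eqref{eq:split}. By \eqref{eq:ball} we have $\|\lambda\|\le1$ and
$\|\mu\|\le1/\|QU\|$. Formula \eqref{eq:normalized} for $QU$ then yields
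\eqref{eq:key}.
\end{proof}

It remains to choose $E$ so that the quotient loses little.

\begin{lemma}\label{lem:quotient}
Let $W$ be finite dimensional, let $U:W\to X$ be linear, and let
$0<\kappa<\pi_p(U)-6\|U\|$. There is a three-dimensional subspace
$E\subset W$ on which $U$ is injective and for which $\pi_p(QU)>\kappa$.
\end{lemma}

\begin{proof}
Let $T$ be a nonzero operator on $W$, and take a finitely valued $a$ with
$\|Ta\|=1$. For each value of $a$ choose a norm-one functional
$\varphi_a$ with $\varphi_a(Ta)=1$. Let $e$ be an independent copy of $a$.
A nearest point to $Ta$ on the line $\R Te$ has norm at most two, so
\[
 \dist(Ta,\R Te)\ge1-2|\varphi_a(Te)|.
\]
Averaging first over $e$ gives
$\E|\varphi_a(Te)|^p\le\|T\|^pw_p(a)^p$. The same bound for the average
over $a$ therefore holds at some fixed value of $e$. If $Q_e$ is the
quotient map by $\R Te$, then $s_p(Q_eTa)\ge1-2\|T\|w_p(a)$, and so
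\[
 \pi_p(Q_eT)\ge1/w_p(a)-2\|T\|.
\]
By \eqref{eq:normalized}, the right-hand side can be made arbitrarily
close to $\pi_p(T)-2\|T\|$.

Apply this three times, starting with $T=U$. The operator norm does not
increase, and with sufficiently small errors the summing norm stays above
$\kappa$. Each selected vector has nonzero image in the preceding
quotient. The images under $U$ of the three vectors are therefore
independent, and we take $E$ to be their span.
\end{proof}

Restriction of the domain does not increase $\pL$, and $\pi_p(U)$ is the
supremum of the summing norms of the finite-dimensional restrictions of
$U$. In the next three proofs we apply Proposition~\ref{prop:split} to
such a restriction, with $Y$ replaced by a finite-dimensional subspace
containing the values of $y$. The contraction $F$ is defined on all of
$X$, so no extension is needed.

\begin{proof}[Proof of Theorem~\ref{thm:operators}]
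Let $K$ be the supremum in the statement. Take a contraction $F$ and a
test in \eqref{eq:def} with scalar supremum $\Delta>0$. The vector
$y=(FUx-FUx')/\Delta$ satisfies $s_p(y)\le\pi_p(U)$ and
$w_p(y)\le\|U\|$. Hence $K\le M_p(U,V)$.

Linear maps $F$ of rank one give $K\ge\|U\|\|V\|$. Since
$M_p(U,V)\le\|V\|\pi_p(U)$, we may assume that $\pi_p(U)>26\|U\|$ and
$K<\infty$. Let $U_0$ be a restriction of $U$ to a finite-dimensional
space $W_0$, with $\pi_p(U_0)>26\|U\|$. Choose unit vectors $a_0\in W_0$
and $\varphi\in X^*$ with $\varphi(U_0a_0)=\|U_0\|$, and put
$W_1=\ker(\varphi U_0)$. The projection onto $\R a_0$ along $W_1$ has norm
one, and the complementary projection has norm at most two. Thus
\[
 \pi_p(U_0)\le\|U_0\|+2\pi_p(U_0|_{W_1}),\qquad\text{and so}\qquad
 \pi_p(U_0|_{W_1})-6\|U_0\|>\pi_p(U_0)/4.
\]
Lemma~\ref{lem:quotient} gives $E\subset W_1$ with
$\pi_p(QU_0)>\pi_p(U_0)/4$. Since $\varphi$ vanishes on $UE$, we also have
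$\|QU_0\|=\|U_0\|$. By \eqref{eq:key},
\[
 s_p(Vy)\le K\left(\frac{4s_p(y)}{\pi_p(U_0)}+\frac{w_p(y)}{\|U_0\|}\right).
\]
Letting $W_0$ increase gives $M_p(U,V)\le5K$. For the last assertion, note
that $M_p(U,V)=\|U\|\pi_p(V)$ when $\pi_p(U)=\infty$.
\end{proof}

The inequality $M_p(U,V)\le\min\{\|V\|\pi_p(U),\|U\|\pi_p(V)\}$ now gives
all the upper bounds in Theorems~\ref{thm:main} and~\ref{thm:testing}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $K=K_p(X,Y)$ is finite. For $0<\kappa<\pi_p(X)-6$,
Lemma~\ref{lem:quotient} gives finite-dimensional spaces
$E\subset W\subset X$ with $\pi_p(QU)>\kappa$, where $U:W\to X$ is the
inclusion. Here $\|QU\|=1$. For $V=\Id$ and $\|y\|=1$, inequality
\eqref{eq:key} gives $1\le K(1/\kappa+w_p(y))$. Together with
\eqref{eq:normalized}, this proves \eqref{eq:harmonic}.

Let $m=\min\{\pi_p(X),\pi_p(Y)\}$. If $m\le8$, then $K\ge1\ge m/8$.
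Otherwise $\pi_p(X)-6\ge\pi_p(X)/4$, and \eqref{eq:harmonic} gives
$K\ge m/5$. This proves \eqref{eq:min}.

For \eqref{eq:complemented}, take finitely valued unit vectors $a$ in
$X_0$ and $y$ in $Y$. Let $X_1$ be the span of the values of $a$. Choose
$E$ in the kernel of the projection, and put $W=X_1+E$. The seminorm
$|\cdot|$ agrees with the norm on $X_1$. Hence \eqref{eq:ball} gives
$\|\lambda|_{X_1}\|+\|\mu\|\le1$, and \eqref{eq:split} implies
\[
 1\le K\max\{w_p(a),w_p(y)\}.
\]
Take the infimum over $a$ and $y$, using \eqref{eq:normalized}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:testing}]
Let $K$ be the supremum in \eqref{eq:post}, and assume that it is finite.
Since $\pi_p(Y)=\infty$, there are random unit vectors $y$ with $w_p(y)$
arbitrarily small. Thus \eqref{eq:key} gives $K\ge\pi_p(QU_0)$ for every
finite-dimensional restriction $U_0$ of $U$ and every $E$ allowed in
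Theorem~\ref{thm:linear}. Lemma~\ref{lem:quotient} proves the first
inequality in \eqref{eq:post}.

Suppose that $U$ has infinite rank, and take a finitely valued $a$ with
$\|Ua\|=1$. Choose a norming functional $\varphi_i$ for each value of
$Ua$. The subspace $\bigcap_i\ker(\varphi_iU)$ has finite codimension, so
it contains a three-dimensional subspace $E$ on which $U$ is injective.
Then $\|QUa\|=1$. Restricting $U$ to the span of $E$ and the values of
$a$, we get $K\ge1/w_p(a)$. Hence $K\ge\pi_p(U)$.

Finally, let $K'$ be the supremum in \eqref{eq:pre}, again assumed finite.
Apply \eqref{eq:key} with the inclusion of a finite-dimensional subspace
of $Y$ as the inner operator and with $U$ as the outer operator. By
Lemma~\ref{lem:quotient}, the first denominator can be made arbitrarily
large, while the second equals one. It follows that $s_p(Ua)\le K'w_p(a)$
for every finitely valued $a$ in $W$.
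\end{proof}

\section{Factorization through superreflexive spaces}\label{sec:factor}

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
For the upper bound, take $G$ to be a linear embedding of $X$, or the
composition of $F$ with a linear embedding of $Y$. For the lower bound,
fix $K>\Gamma_B(X,Y)\ge1$. If $\dim X\le3$, then $c_B(X)\le3$ by John's
theorem. Otherwise apply Theorem~\ref{thm:linear} with $W=X$, $U=\Id_X$,
and a three-dimensional subspace $E$. There is $G:X\to B$ with
\[
 \|Fx-Fx'\|\le\|Gx-Gx'\|\le K\|x-x'\|.
\]
Every $(a,y,u)\in\cR$ thus satisfies $\|y\|\le\|u\|\le K\|a\|$. The
ultraproduct of the maps $\Lambda$ obtained for $\varepsilon=1/n$ gives
linear operators $A:X\to B_\cU$ and $T:Y\to B_\cU$ such that
\begin{equation}\label{eq:AT}
 \|y\|\le\|Aa+Ty\|\le K\|a\|\qquad(\|y\|\le|a|).
\end{equation}
A finite-dimensional space has the same linear distortion in $B_\cU$ as
in $B$.

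Taking $y=0$ in \eqref{eq:AT} gives $\|A\|\le K$. Taking $\|a\|=|a|=1$
and both signs of $y$ gives $\|T\|\le K$. Moreover,
\[
 \inf_{|a|=1}\|Aa\|+\inf_{\|y\|=1}\|Ty\|\ge1.
\]
If the second infimum is at least $1/2$, then $c_B(Y)\le2K$.

Otherwise $|a|\le2\|Aa\|$ for all $a$, and we restore the three missing
dimensions. By the Kadec--Snobar theorem \cite{DJT} there is a projection
$P:X\to E$ with $\|P\|\le2$. It satisfies $\|a-Pa\|\le3|a|$. Choose
finitely many norm-one functionals on $B_\cU$ which norm $A(X)$ within a
factor two, and let $B_0$ be a three-dimensional subspace of their common
kernel. For $u\in B_0$,
\[
 \|Aa\|\le2\|Aa+u\|,\qquad\|u\|\le3\|Aa+u\|.
\]
John's theorem gives $J:E\to B_0$ with $\|e\|\le\|Je\|\le3\|e\|$. The
operator $A'=A+JP$ has norm at most $K+6\le7K$, and
\[
 \|a\|\le\|JPa\|+6\|Aa\|\le15\|A'a\|.
\]
Hence $c_B(X)\le105K$. Letting $K\downarrow\Gamma_B(X,Y)$ proves the
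first assertion.

Now let $B=\ell_2$, and choose $E$ in the kernel of the projection onto
$X_0$. Then $|a|=\|a\|$ on $X_0$, and $B_\cU$ is a Hilbert space. By
\eqref{eq:AT} and the parallelogram law, all unit vectors $a\in X_0$ and
$y\in Y$ satisfy
\[
 1\le\|Aa\|^2+\|Ty\|^2\le K^2.
\]
Let $\alpha$ and $\beta$ be the minima of $\|Aa\|$ and $\|Ty\|$ on these
two unit spheres. Then $\alpha^2+\beta^2\ge1$, and
\[
 K^2\ge\|A|_{X_0}\|^2+\|T\|^2\ge c_B(X_0)^2\alpha^2+c_B(Y)^2\beta^2
 \ge\min\{c_B(X_0),c_B(Y)\}^2.
\]
The last assertion follows from
$c_{\ell_2}(\ell_\infty^k)=c_{\ell_2}(\ell_1^k)=\sqrt k$.
\end{proof}

\end{document}
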